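\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cub}{\mathfrak{X}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\pr}{\mathrm{pr}}

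\begin{document}

\title[Jumps in the height of cycles on abelian varieties]{Jumps in the height of algebraic cycles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14C30, 14D07, 14J30, 14T20}

\begin{abstract}
De Jong and Shokrieh identified the height jump of the Ceresa cycle at a stable curve with the slope of the dual graph. We determine the height jump of every homologically trivial cycle, of any dimension, on every family of polarized abelian varieties with semiabelian degeneration along a normal crossings divisor. It is the energy of an explicit flux, which records how the tropicalization of the cycle moves. For nodal degenerations the jump is a sum, with non-negative coefficients, over the circuits formed by the vanishing cycles. The slope formula is a special case. As a new case, we compute the height jump of the Fano cycle at every nodal cubic threefold, and find that it is non-zero exactly when the threefold contains a plane.
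\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $\overline S$ be a smooth complex algebraic variety, let $D$ be a normal crossings divisor, and put $S=\overline S\setminus D$. Let $(\cV,Q)$ be a polarized variation of Hodge structure of weight $-1$ on $S$ with unipotent local monodromy. An admissible normal function $\nu$ with values in $\cV$ determines a hermitian line bundle on $S$, the biextension bundle. Minus the logarithm of the norm of a section is called its archimedean height.

Suppose that $D$ has equation $t_1\cdots t_r=0$ near a point $p$, and fix an admissible generating section on the complement. Along an arc through $p$ on which $t_i$ vanishes to order $m_i$, its height grows like $-\mu(m)\log|t|$. Here $\mu$ is a rational function, homogeneous of degree one \cite{pe}. Let $\mu_i$ be the corresponding rate for an arc transversal to the $i$-th branch at a general point. The \emph{height jump}, introduced by Hain \cite{hain}, is
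\[ j(p;m)=\sum_{i=1}^r m_i\mu_i-\mu(m)\,. \]
It is an obstruction to extending the metric continuously over $p$. Brosnan and Pearlstein \cite{bp} proved that it is non-negative, and expressed it through a local cohomology class, the singularity of $\nu$. To compute the jump of a given family of cycles by their method one has to find this class.

\subsection{The work of de Jong and Shokrieh}
For zero-cycles on curves and abelian varieties the jump is a ratio of Symanzik-type polynomials, see \cite{abbf,bhdj}. The next case is the Ceresa cycle $C-C^-$ in the Jacobian of a curve. Brosnan and Pearlstein computed its jump for two smooth components meeting in two points \cite[Theorem~241]{bp}. De Jong and Shokrieh \cite[Theorem~A]{djs} then treated all stable curves: the jump is the \emph{slope} $s(G,\mathbf q)$ of the polarized dual graph, an invariant derived from Zhang's $\lambda$-invariant \cite{zh}.

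Their proof goes through the asymptotics of the Faltings delta-invariant and of integrals of theta functions (see also Wilms \cite{wi}), and is specific to the Ceresa cycle. They remark that the direct approach through the singularity does not seem easy to extend.

\subsection{Aim of this paper}
We carry out the direct approach for all cycles on all abelian schemes. Let $\cA\to S$ be a polarized abelian scheme of relative dimension $g$ with unipotent local monodromy, and let $\cH$ be the variation formed by the first homology groups. Let $Z$ be an algebraic cycle of codimension $g-d$ on $\cA$ that is homologically trivial on the fibers. Its Abel--Jacobi images form an admissible normal function with values in
\[ \cV=(\ext^{2d+1}\cH)(-d)\,. \]
We allow any polarization $Q$ of $\cV$. The standard choice is the \emph{determinant form}, induced by the polarization $\langle\cdot,\cdot\rangle$ of $\cH$ and denoted by the same symbol.

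\subsection{The flux of a cycle}
A real fiber of $\cH$ near $p$ splits as $H=X\oplus H_P\oplus Y$. Here $X$ and $H_P$ are the first homology groups of the toric part and of the abelian part $P$ of the semiabelian limit at $p$, and $Y$ is dual to $X$. Put $b=\dim X$. The monodromy logarithms are given by positive semi-definite symmetric maps $N_i\colon Y\to X$. We write
\[ N(m)=\sum_i m_iN_i\,,\qquad \psi(m)=\det N(m)\,. \]
The $N_i$ act as derivations on $V=\ext^{2d+1}H$, and $N_iV$ carries the quadratic form
\[ q_i(N_ih)=Q(N_ih,h)\,. \]

Let $m\in\rr_{>0}^r$ be generic, which will mean outside a certain finite union of hyperplanes. A normal crossings model of $Z$ gives finitely many polytopes $\sigma_m$, each mapping affinely to the fixed real torus $Y/Y_\zz$. These are the cells of the tropicalization of $Z$. Let $y_\sigma(m)$ be the image of the barycenter of $\sigma_m$. Each cell has a class $[\sigma]_m\in\ext^{2d}H$, built from its volume, its direction, and the class in $H_*(P)$ of the corresponding stratum. The precise definitions are in \S\ref{sec:trop}. We define the \emph{flux} of $Z$ by
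\begin{equation}\label{eq:flux}
\phi_i(m)=\sum_\sigma \Big(N(m)\frac{\partial y_\sigma}{\partial m_i}\Big)\wedge[\sigma]_m\ \in V\,,\qquad i=1,\dots,r\,.
\end{equation}

\subsection{Main result}
\begin{mainthm}\label{thm:A}
For every generic $m$ we have $\phi_i(m)\in N_iV$, and the height jump of $Z$ at $p$ is
\[ j(p;m)=\sum_{i=1}^r m_i\,q_i\big(\phi_i(m)\big)\,. \]
The jump vanishes identically if and only if the flux vanishes for one, equivalently for every, generic $m$. The product $\psi(m)\,j(p;m)$ is a homogeneous polynomial of degree $b+1$.
\end{mainthm}

There is no restriction on the dimension or the singularities of $Z$, on the type of the polarization, on the abelian part $P$, or on the ranks of the $N_i$. The proof identifies the flux with the top weight part of the singularity, see Theorem~\ref{thm:sing}.

\subsection{Nodal degenerations}\label{sec:intro_nodal}
We call the degeneration \emph{nodal} at $p$ if every $N_i$ has rank at most one, so that $N_i=\langle\delta_i,\cdot\rangle\,\delta_i$ with $\delta_i\in X$. This is the case for the Jacobians near a stable curve and for the intermediate Jacobians near a nodal cubic threefold, with $\delta_i$ the vanishing cycles.

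A \emph{circuit} is a set $B$ of at least two indices such that $(\delta_e)_{e\in B}$ is minimally linearly dependent. Fix a non-trivial relation $\sum_{e\in B}a_e\delta_e=0$, and put
\begin{equation}\label{eq:rho}
\rho_B(m)=\frac1{\psi(m)}\sum_{\substack{J\supset B\\ |J|=b+1}} w_J\prod_{i\in J}m_i\,,\qquad
w_J=\frac{\det(\delta_i: i\in J\setminus e)^2}{a_e^2}\,.
\end{equation}
By Cramer's rule $w_J$ is independent of $e\in B$. Let $D_B$ be the stratum near $p$ on which exactly the $t_e$ with $e\in B$ vanish.

\begin{mainthm}\label{thm:B}
Suppose that the degeneration is nodal at $p$, and let $\nu$ be any admissible normal function with values in $\cV$. For each circuit $B$ there is a constant $c_B\ge0$ such that the jump along $D_B$ is $c_B\big(\sum_{e\in B}a_e^2/m_e\big)^{-1}$, and
\[ j(p;m)=\sum_B c_B\,\rho_B(m)\,. \]
If $\nu$ takes values in the primitive part of $\cV$, then $c_B=0$ whenever $|B|>g-d+1$.
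\end{mainthm}

In the nodal case, therefore, the numerator $\psi\cdot j(p)$ is non-negative coefficient by coefficient. It is determined by one number for each circuit, which Theorem~\ref{thm:A} computes when $\nu$ comes from a cycle.

\subsection{The Ceresa cycle}
Let $(G,\mathbf q)$ be the dual graph of a stable curve. A spanning forest $\mathsf F$ of $G$ with two components divides the curve into two connected subcurves. Let $g_1,g_2$ be their arithmetic genera, and let $k$ be the number of points in which they meet.

\begin{mainthm}\label{thm:C}
With the polarization of Hain and Reed \cite{hr}, the height jump of the Ceresa cycle is
\[ j(p;m)=\frac{\sum_{\mathsf F:\,k\ge2}\big(4g_1g_2+(k-2)(g_1+g_2)\big)\prod_{e\notin\mathsf F}m_e}{\sum_{\mathsf T}\prod_{e\notin\mathsf T}m_e}\,, \]
where $\mathsf T$ runs over the spanning trees. The right hand side equals $s(G,\mathbf q;m)$.
\end{mainthm}

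This recovers \cite[Theorem~A]{djs} without Arakelov invariants. The exceptional curve in \cite[Theorem~B]{djs}, made of two rational components meeting in $g+1$ points, is the case $d=1$ of the last assertion of Theorem~\ref{thm:B}.

\subsection{The Fano cycle}
The surface $F$ of lines on a smooth cubic threefold embeds, after the choice of a base line, in the five-dimensional intermediate Jacobian \cite{cg}. The primitive part of the Abel--Jacobi image of $F-F^-$ does not depend on that choice. We call it the \emph{Fano normal function}; Collino, Naranjo and Pirola \cite{cnp} showed that it is not torsion. We use the determinant form. Near a cubic whose singularities are nodes, the discriminant in the space of cubics has normal crossings, with one branch for each node \cite{dpw}.

\begin{mainthm}\label{thm:D}
Let $p$ correspond to a nodal cubic threefold $\cub$. Each plane $\Pi\subset\cub$ contains four nodes, which form a circuit $B(\Pi)$ with coefficients $a_e=\pm1$. The height jump of the Fano normal function is
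\[ j(p;m)=\frac43\sum_{\Pi\subset\cub}\rho_{B(\Pi)}(m)\,. \]
In particular it vanishes if and only if $\cub$ contains no plane.
\end{mainthm}

For a general cubic containing a plane the jump is $\frac43(m_1^{-1}+\dots+m_4^{-1})^{-1}$. For the Segre cubic the sum has fifteen terms. For a cubic with six nodes in general linear position there is no jump, although the vanishing cycles are dependent.

\subsection{Related work and limitations}
Tropical Ceresa classes were studied by Zharkov \cite{zha} and by Corey, Ellenberg and Li \cite{cel}. Amini, Corey and Monin \cite{acm} define tropical Abel--Jacobi maps in all dimensions. When $P=0$, the flux should be thought of as a derivative of such an invariant with respect to $m$; we do not use this interpretation. Gu \cite{gu} has extended the global side of the theory, Zhang's formula for the height of the Ceresa cycle, to all cycles $Z-Z^-$ on abelian varieties.

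The rescaling in \S\ref{sec:proof} is of the kind used by Boucksom and Jonsson \cite{bj} for volume forms. The averaging in \S\ref{sec:nodal} follows Kirchhoff's solution of an electrical network. The local intersection cohomology of $\ext^k\cH$ for nodal curves is studied in \cite{msv}, and two-forest expansions of graph invariants in \cite{rsw}.

We do not treat families of varieties other than abelian varieties. We also do not know whether $\psi\cdot j(p)$ has non-negative coefficients when the degeneration is not nodal.

\subsection{Overview of the paper}
In \S\ref{sec:deg} and \S\ref{sec:jumps} we collect what we need about degenerating abelian varieties and height jumps. In \S\ref{sec:trop} we define the flux, and in \S\ref{sec:proof} we prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in \S\ref{sec:nodal}, \S\ref{sec:ceresa} and \S\ref{sec:fano}.

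\section{Degenerating abelian varieties}\label{sec:deg}

The singularity and the jump at $p$ are unchanged by restriction to a subvariety through $p$ that is transversal to the stratum of $p$. Replacing $Z$ by a cycle that represents its restriction, we assume from now on that $\dim\overline S=r$. The flux is defined after this reduction. Let $U$ be a small polydisk around $p$ with coordinates $t_i=e^{2\pi\sqrt{-1}\,\tau_i}$. Put $U^*=U\setminus D$ and $s_i=\re\tau_i$.

\subsection{Normal form}
By the Nilpotent Orbit Theorem \cite{sch} there is a real symplectic basis of $H$ in which the period matrix is
\begin{equation}\label{eq:period}
\varOmega(t)=\begin{pmatrix}N(\tau)&0\\0&0\end{pmatrix}+\varOmega^\circ(t)\,.
\end{equation}
Here the $N_i$ are positive semi-definite $b\times b$ matrices with positive definite sum, and $\varOmega^\circ$ is holomorphic on $U$. The lower right block of $\varOmega^\circ$ has positive definite imaginary part, and at $t=0$ it is a period matrix of $P$. The fiber $\cA_t$ is the quotient of $\cc^g$ by the periods $\xi+\varOmega(t)\upsilon$, with $(\xi,\upsilon)$ in a lattice $H_\zz\subset H=\rr^{2g}$. The trivial bundle $\cc^g$ is the Lie algebra of the semiabelian extension over $U$, see \cite{fc}.

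Let $x$ and $y$ be the first $b$ coordinates of $\xi$ and of $\upsilon$, and let $w$ be the remaining $2g-2b$ coordinates. This gives the splitting $H=X\oplus H_P\oplus Y$, with coordinates $(x,w,y)$. We write $Y_\zz$ for the projection of $H_\zz$ to $Y$. We view $N_i$ as the endomorphism $(x,w,y)\mapsto(N_iy,0,0)$. Our sign convention for polarizations is the one with $\langle N_iy,y\rangle=y^tN_iy\ge0$. The polarization has a class
\[ \theta=\theta_0+\theta_P\in\ext^2H\,,\qquad \theta_0\in X\wedge Y\,,\quad\theta_P\in\ext^2H_P\,, \]
the sum of the products $\mathbf e_k\wedge\mathbf e_{g+k}$ of basis vectors. The wedge products of distinct terms $\mathbf e_k\wedge\mathbf e_{g+k}$ are orthonormal for the determinant form.

\subsection{Weights}
Give $X,H_P,Y$ the degrees $-1,0,1$, and let $V_n\subset V$ be the part of degree $n+1$. In particular
\begin{equation}\label{eq:V-2}
V_{-2}=\bigoplus_k\ext^{k+1}X\otimes\ext^{2d-2k}H_P\otimes\ext^kY\,.
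\end{equation}
We have $N_iV_n\subset V_{n-2}$. For $m\in\rr^r_{>0}$ the operator $N(m)$ and the grading belong to an $\mathfrak{sl}_2$-triple. Hence $N(m)\colon V_0\to V_{-2}$ is bijective, and $V_{\le n}=\bigoplus_{k\le n}V_k$ is the monodromy weight filtration. It follows that $Q(V_{\le n},V_{\le n'})=0$ for $n+n'<-2$.

\begin{lem}\label{lem:adj}
The map $\psi(m)N(m)^{-1}\colon V_{-2}\to V_0$ is polynomial in $m$.
\end{lem}
\begin{proof}
Every complex symmetric $b\times b$ matrix $A$ defines a map $N_A\colon V_{0,\cc}\to V_{-2,\cc}$. Let $\mathsf g\in\mathrm{GL}_b(\cc)$ act on $X_\cc$ in the standard way and on $Y_\cc$ dually. Then $N_{\mathsf gA\mathsf g^t}=\mathsf gN_A\mathsf g^{-1}$, so $N_A$ is invertible when $A$ is. The matrix $\mathrm{diag}(z,1,\dots,1)$ acts on $V_\cc$ with eigenvalues among $z,1,z^{-1}$. Thus $\det A\cdot N_A^{-1}$ stays bounded along $A=\mathrm{diag}(z^2,1,\dots,1)$ as $z\to0$. By equivariance it is bounded near every matrix of corank one. A rational function on affine space that is regular in codimension one is a polynomial.
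\end{proof}

\section{Singularities and height jumps}\label{sec:jumps}

The substitution $v\mapsto e^{N(s)}v$ trivializes the smooth bundle $\cV_\rr$ over $U^*$, and turns the flat connection into $d-\sum_iN_i\,ds_i$. A \emph{cocycle} is a tuple $\alpha\in V^r$ with $N_i\alpha_k=N_k\alpha_i$ for all $i,k$. A \emph{coboundary} is a tuple $(N_il)_i$. The map $\alpha\mapsto\sum_i\alpha_i\,ds_i$ identifies cocycles modulo coboundaries with $H^1(U^*,\cV_\rr)$. We write $\alpha(m)=\sum_im_i\alpha_i$.

A normal function $\nu$ is a smooth section of $\cV_\rr/\cV_\zz$. Its \emph{singularity} at $p$ is the class of $d\nu$ in $H^1(U^*,\cV_\rr)$, up to a sign that plays no role here. We use the following known results.

\begin{prop}\label{prop:BP}
Let $\nu$ be admissible.
\begin{itemize}
\item[(i)] The singularity is represented by a cocycle with $\alpha_i\in N_iV\cap V_{\le-2}$.
\item[(ii)] Let $m\in\zz_{\ge0}^r$ have support $B$. Then $\alpha(m)=N(m)l$ for some $l\in V$, and the value at $m$ of the jump along $D_B$ is
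\begin{equation}\label{eq:BP}
\sum_{i\in B}m_i\,q_i(\alpha_i)-Q(\alpha(m),l)\,.
\end{equation}
\item[(iii)] The jump is non-negative. It vanishes identically if and only if the singularity vanishes.
\end{itemize}
\end{prop}

Item (i) expresses the existence of the relative weight filtration \cite{ka}; see also \cite{bfnp}. Items (ii) and (iii) are \cite[Theorem~22 and Corollary~13]{bp}. To see (ii) in the form stated, recall from \cite[Theorem~5.19]{pe} that $\mu(m)$ is the coefficient of the generator of $\zz(1)$ in $N(m)v_0$. Here $v_0$ is a lift to the biextension of the generator of $\zz(0)$, corrected by $l$ so that $N(m)v_0$ has no component in $V$. Thus $\mu(m)$ is $Q(\alpha(m),l)$ plus a linear function of $m$.

Since the forms $Q(N_i\cdot,\cdot)$ are symmetric, \eqref{eq:BP} does not change when a coboundary is added to $(\alpha_i)_{i\in B}$. Since the $N_i$ are homogeneous, we can choose $l$ and the preimages of the $\alpha_i$ in $V_{\le0}$. Then only the components of the $\alpha_i$ in $V_{-2}$ contribute to \eqref{eq:BP}. These components form a cocycle $\bar\alpha$ with $\bar\alpha_i\in N_iV_0$. We call it the \emph{graded singularity}, and we use it in place of $\alpha$ in \eqref{eq:BP}. In particular
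\begin{equation}\label{eq:BPgr}
j(p;m)=\sum_im_i\,q_i(\bar\alpha_i)-Q\big(\bar\alpha(m),N(m)^{-1}\bar\alpha(m)\big)\,,\qquad m\in\rr^r_{>0}\,.
\end{equation}

The jump is quadratic in $\nu$, so we may allow normal functions with rational coefficients. In particular we can take the \emph{primitive part} of $\nu$, that is, its orthogonal projection, for the determinant form, to the kernel of contraction with $\langle\cdot,\cdot\rangle$.

\section{Tropicalization and flux}\label{sec:trop}

In this section $Z$ is any cycle of codimension $g-d$ on $\cA$.

\subsection{Models}
By resolution of singularities $Z$ is a linear combination of cycles $f_*[W]$ of the following kind. There is a smooth variety $\overline W$ of dimension $r+d$, proper over $\overline S$, in which the preimage $E$ of $D$ is a normal crossings divisor. We have $W=\overline W\setminus E$, and $f\colon W\to\cA$ is a morphism over $S$. We require that the branches of $E$ are not permuted along any stratum over $p$; this is automatic for simple normal crossings. We give all definitions for one such $W$ and extend them linearly.

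Take coordinates $z_1,\dots,z_{r+d}$ centered at a point over $p$, with $E$ given by $z_1\cdots z_n=0$. Write $z_a=e^{2\pi\sqrt{-1}\,\zeta_a}$ for $a\le n$. Then
\begin{equation}\label{eq:tau}
\tau=M\zeta+\text{holomorphic}\,,
\end{equation}
where the matrix $M$ of vanishing orders has non-negative entries and non-zero columns $M_a$.

\begin{lem}\label{lem:lift}
On such a chart, a multivalued lift of $f$ to $\cc^g$ has the form
\[ \tilde f=L\zeta+\textup{holomorphic}\,, \]
where $L\colon\rr^n\to X$ has columns $L_a\in H_\zz\cap N(M_a)Y$.
\end{lem}
\begin{proof}
The component group of a N\'eron model is finite. Hence near a general point of $z_a=0$ some positive multiple of $f$ extends to a section of the semiabelian family. There, that multiple of $\tilde f$ is a period plus a holomorphic function. By \eqref{eq:period} and \eqref{eq:tau} it follows that $\tilde f-\zeta_aL_a$ is holomorphic there for some $L_a\in N(M_a)Y$. The vector $L_a$ is the monodromy of $\tilde f$, so it lies in $H_\zz$. Now $\tilde f-L\zeta$ is single valued and holomorphic in codimension one, and therefore holomorphic.
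\end{proof}

\subsection{Cells}
Consider a connected stratum $E_\sigma$ of $E$ over $p$. We also write $\sigma$ for the set of branches along it, and we restrict $M$ and $L$ to $\rr^\sigma$. We only keep the strata for which $M\colon\rr^\sigma\to\rr^r$ is surjective. If $|\sigma|=r+k$, then $E_\sigma$ has dimension $d-k$.

The map $L$ is constant under analytic continuation along $E_\sigma$. Changing $\tilde f$ by a period with $Y$-component $y$ changes $Lu$ into $Lu+N(Mu)y$. So two lifts with the same $L$ differ by a period with $y=0$. Once $L$ is fixed, the last $g-b$ coordinates of $\tilde f$ therefore define a holomorphic map $E_\sigma\to P$. Another choice of $L$ translates this map. By Lemma~\ref{lem:lift} it extends to the normalization of the closure of $E_\sigma$. We denote the image of the fundamental class by
\[ [E_\sigma]\in H_{2d-2k}(P,\zz)\subset\ext^{2d-2k}H_P\,. \]

We call $m\in\rr_{>0}^r$ \emph{generic} if it lies in no image under $M$ of a face of a cone $\rr_{\ge0}^\sigma$, whenever that image has dimension less than $r$. For generic $m$ the polytope
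\[ \sigma_m=\{u\in\rr_{\ge0}^\sigma: Mu=m\} \]
is either empty, in which case we omit it, or of dimension $k$ and of locally constant combinatorial type. It maps to $Y$ by $u\mapsto N(m)^{-1}Lu$, and this map is well defined modulo $Y_\zz$.

\begin{definition}
Let $y_\sigma(m)$ be the image of the barycenter of $\sigma_m$. Let $e_1,\dots,e_k$ be a basis of the lattice $\zz^\sigma\cap\ker M$, and measure volumes in $\sigma_m$ with respect to this basis. Let $n_\sigma$ be the index of $M\zz^\sigma$ in $\zz^r$. The \emph{class} of the cell is
\[ [\sigma]_m=n_\sigma\vol(\sigma_m)\,\bigwedge_{c=1}^k\big(Le_c\wedge N(m)^{-1}Le_c\big)\wedge[E_\sigma]\,. \]
The \emph{flux} $\phi(m)\in V_{-2}^r$ is given by \eqref{eq:flux}.
\end{definition}

The function $y_\sigma$ is homogeneous of degree zero, so
\begin{equation}\label{eq:euler}
\sum_im_i\phi_i(m)=0\,.
\end{equation}
Let $\tilde e_i\in\rr^\sigma$ be any vector that $M$ maps to the $i$-th unit vector. Then
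\begin{equation}\label{eq:velocity}
N(m)\frac{\partial y_\sigma}{\partial m_i}\wedge[\sigma]_m=(L\tilde e_i-N_iy_\sigma)\wedge[\sigma]_m\,.
\end{equation}
Indeed, this holds by differentiation when $\tilde e_i$ is the derivative of the barycenter, and the right hand side is independent of $\tilde e_i$. Finally, passing from $Z$ to $Z^-=[-1]_*Z$ changes the signs of $L$ and $y_\sigma$ and preserves $[\sigma]_m$. Thus the flux of $Z-Z^-$ is twice that of $Z$.

\begin{example}\label{ex:edge}
Suppose that along $E_\sigma$ we have $t_e=zz'$ for one index $e$, where $z,z'$ and the other $t_i$ are part of a coordinate system. Then $n_\sigma=1$ and $\sigma_m$ is a segment of length $m_e$. The vector $v=Le_1$ is the homology class of the image under $f$ of the vanishing loop, and
\[ [\sigma]_m=m_e\,v\wedge N(m)^{-1}v\wedge[E_\sigma]\,. \]
\end{example}

\section{Equality of singularity and flux}\label{sec:proof}

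\begin{thm}\label{thm:sing}
Let $Z$ be a cycle of codimension $g-d$ on $\cA$, and let $m$ be generic.
\begin{itemize}
\item[(a)] The component of degree zero of the class $[Z_t]\in\ext^{2d}H$ is $\sum_\sigma[\sigma]_m$.
\item[(b)] If $[Z_t]=0$, then $\phi(m)$ differs from the graded singularity of the normal function of $Z$ by a coboundary $(N_il)_i$ with $l\in V_0$.
\end{itemize}
\end{thm}

We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:sing}(b) we have $\phi_i(m)\in N_iV_0$, and we may replace $\bar\alpha$ by $\phi(m)$ in \eqref{eq:BPgr}. The last term then vanishes by \eqref{eq:euler}, which gives the formula.

If the flux vanishes at one generic $m$, then $\bar\alpha$ is a coboundary and $j(p)=0$. Conversely, if $j(p)=0$, then the singularity vanishes by Proposition~\ref{prop:BP}(iii). For any generic $m$ we get $\phi(m)=(N_il)_i$ with $l\in V_0$. Now \eqref{eq:euler} gives $N(m)l=0$, so $l=0$. The last assertion follows from \eqref{eq:BPgr} and Lemma~\ref{lem:adj}.
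\end{proof}

The rest of this section proves Theorem~\ref{thm:sing}. We write the singularity as an integral over $Z$ that is independent of a parameter $\epsilon$, and let $\epsilon$ tend to zero.

\subsection{Reduction to integrals}
The real coordinates $v=(x,w,y)$ are multivalued functions on $\cA|_{U^*}$. The $H$-valued one-form
\[ \eta=e^{N(s)}dv=(dx+N(s)\,dy,\ dw,\ dy) \]
is single valued. Write $\eta^{[n]}$ for the $\ext^nH$-valued $n$-form that sends tangent vectors $v_1,\dots,v_n$ to $\eta(v_1)\wedge\dots\wedge\eta(v_n)$.

Let $\chi$ be a smooth function of integral one with compact support in the set of generic $m$. For small $\epsilon>0$ the form
\[ \omega_\epsilon=\chi(\epsilon\im\tau)\bigwedge_{i=1}^r(ds_i\wedge\epsilon\,d\im\tau_i) \]
has compact support in $U^*$ and integral one. The class $[Z_t]$ is killed by all $N_i$, and for general $t$ it is the integral of $\eta^{[2d]}$ over $Z_t$. Therefore
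\begin{equation}\label{eq:inta}
[Z_t]=\int_Z\eta^{[2d]}\wedge\omega_\epsilon\,.
\end{equation}

Suppose that $[Z_t]=0$. Then $\nu(t)$ is the integral of $(dv)^{[2d+1]}$ over a chain bounding $Z_t$. Work over the dense open set on which the varieties $W$ are smooth over $S$. By Stokes' theorem, the change of $\nu$ along a short path is the integral of the same form over the part of $Z$ above the path. In our trivialization, $d\nu$ is thus the fiber integral of $\eta^{[2d+1]}$ over $Z$.

Let $\lambda_1,\dots,\lambda_r$ be linear forms on $V_{-2}$, extended by zero on the other $V_n$, with $\sum_i\lambda_i\circ N_i=0$. Let $\omega_{\epsilon,i}$ be the contraction of $\omega_\epsilon$ with $\partial/\partial s_i$. The condition on the $\lambda_i$ says that $\sum_i\lambda_i\otimes\omega_{\epsilon,i}$ is a closed form with values in the dual of $\cV_\rr$. It has compact support, so it pairs in the same way with $d\nu$ and with $\sum_i\alpha_i\,ds_i$. We obtain
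\begin{equation}\label{eq:intb}
\sum_i\lambda_i(\bar\alpha_i)=\sum_i\lambda_i\Big(\int_Z\eta^{[2d+1]}\wedge\omega_{\epsilon,i}\Big)\,.
\end{equation}

\begin{prop}\label{prop:limit}
As $\epsilon\to0$, the component of degree zero of $\int_Z\eta^{[2d]}\wedge\omega_\epsilon$ tends to $\int\chi(m)\sum_\sigma[\sigma]_m\,dm$. The component in $V_{-2}$ of $\int_Z\eta^{[2d+1]}\wedge\omega_{\epsilon,i}$ tends to $\int\chi(m)\phi_i(m)\,dm$.
\end{prop}

The proposition implies Theorem~\ref{thm:sing}. Indeed, $\chi$ is arbitrary and the integrands are continuous at generic $m$, so \eqref{eq:inta} gives (a). In the same way \eqref{eq:intb} shows that $\bar\alpha-\phi(m)$ is killed by every linear form on $V_{-2}^r$ that kills the coboundaries of elements of $V_0$. This gives (b).

\subsection{Proof of Proposition~\ref{prop:limit}}
We may take $Z=f_*[W]$. The support of $\omega_\epsilon$ shrinks to $p$. By properness and a partition of unity we can work in finitely many charts $|z_c|\le1$ as in Lemma~\ref{lem:lift}. In such a chart put
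\[ \varphi=\re\zeta\,,\qquad u=\epsilon\im\zeta\,,\qquad y_0(u)=N(Mu)^{-1}Lu\,. \]
By \eqref{eq:tau}, on the support of $\omega_\epsilon$ the vector $Mu$ stays in a fixed compact subset of $\rr_{>0}^r$. Since $u\ge0$ and the columns of $M$ are non-zero, $u$ is bounded as well. Call a one-form \emph{tame} if it is a combination of the $du_a$, $dz_c$, $d\bar z_c$ with coefficients bounded independently of $\epsilon$.

\medskip\noindent\emph{Step 1: the local form of $\eta$.}
We solve $\tilde f=\xi+\varOmega\upsilon$. The last $g-b$ equations give $w=w_0+w_1y$. Here $w_0$ is smooth on the chart, and the matrix $w_1$ is a smooth function of $t\in U$. The first $b$ equations then read
\[ L\zeta-N(M\zeta)y=x+\kappa_0+\kappa_1y\,, \]
with $\kappa_0,\kappa_1$ smooth on the chart. Taking imaginary parts gives
\[ y=\big(N(Mu)+\epsilon\im\kappa_1\big)^{-1}(Lu-\epsilon\im\kappa_0)=y_0(u)+O(\epsilon)\,. \]
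Together with \eqref{eq:tau} this yields
\begin{equation}\label{eq:radial}
dy=dy_0+\epsilon\cdot\text{tame}\,,\qquad \epsilon\,d\im\tau=M\,du+\epsilon\cdot\text{tame}\,.
\end{equation}
Taking real parts, and using that $s-M\varphi$ is smooth, we find
\begin{equation}\label{eq:angular}
dx+N(s)\,dy=L\,d\varphi-N(M\,d\varphi)y+\text{tame}\,,\qquad ds=M\,d\varphi+\text{tame}\,.
\end{equation}
Finally $dw=dw_0+(dw_1)y+w_1\,dy$ is tame.

\medskip\noindent\emph{Step 2: the terms that survive.}
Expand the integrands in monomials in $du_a$, $d\varphi_a$, $dz_c$, $d\bar z_c$. The coefficients are bounded, and a non-zero monomial has two factors from each coordinate disk. On the part of a disk where $u_a$ is bounded, the forms $d\varphi_a\wedge du_a$, $d\varphi_a\wedge dz_a$ and $dz_a\wedge d\bar z_a$ have bounded mass, while $du_a\wedge dz_a$ has mass $O(\epsilon)$. The same holds for the conjugate forms. We may therefore discard all terms with a factor $\epsilon$, and all monomials that contain some $du_a$ without $d\varphi_a$.

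Consider the component of either integrand that has $k$ factors from $Y$. By \eqref{eq:V-2} and its analogue in degree zero, it has $r+k$ factors of the kind \eqref{eq:radial}, $r+k$ factors of the kind \eqref{eq:angular}, and $2d-2k$ factors $dw$. The factors of the first kind supply the $du_a$ for $a$ in a set $\sigma$ of $r+k$ branches. The matching $d\varphi_a$ can come only from the factors of the second kind, and they use up all of them. The factors $dw$ must then supply the $dz_c\wedge d\bar z_c$ with $c\notin\sigma$.

\medskip\noindent\emph{Step 3: the limit.}
For a fixed $\sigma$, integrate in the variables $(\varphi_a,u_a)_{a\in\sigma}$ and $(z_c)_{c\notin\sigma}$. As $\epsilon\to0$ we have, almost everywhere, $z_a\to0$ for $a\in\sigma$ and $u_c\to0$ for $c\notin\sigma$. Dominated convergence applies. The limit contains the product of the $r$ components of $M\,du$, so it vanishes unless $M$ is surjective on $\rr^\sigma$. In that case the locus $z_a=0$, $a\in\sigma$, lies over $p$. On it $dw_1$ vanishes, and $w_0$ gives the real coordinates of the map to $P$.

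Summing over the charts, we get one integral over $(\rr/\zz)^\sigma\times\rr_{\ge0}^\sigma\times E_\sigma$ for each stratum. In it $s$, $\epsilon\im\tau$ and $\eta$ are replaced by $M\varphi$, $Mu$ and
\[ \big(L\,d\varphi-N(M\,d\varphi)y_0,\ dw_0,\ dy_0\big)\,. \]
The integral over $E_\sigma$ gives $[E_\sigma]$. On the other two factors use the basis $\tilde e_1,\dots,\tilde e_r,e_1,\dots,e_k$. In these coordinates the torus has volume $n_\sigma$. The angular and radial vectors in the direction $e_c$ form a positively oriented pair, and are sent to $Le_c$ and $N(m)^{-1}Le_c$. This proves the first assertion.

In the second integral $\eta^{[2d+1]}$ is evaluated also on the angular vector in the direction $\tilde e_i$, which contributes the factor $L\tilde e_i-N_iy_0(u)$. This factor is affine on $\sigma_m$, so its average is its value at the barycenter. The second assertion now follows from \eqref{eq:velocity}. \qed

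\section{Nodal degenerations}\label{sec:nodal}

We keep the notation of \S\ref{sec:intro_nodal}. An index with $\delta_i=0$ has $\bar\alpha_i=0$ and can be omitted. Write $\bar\alpha_e=N_eh_e$ with $h_e\in V_0$. On $\ext H$ we have $N_e=\delta_e\wedge\iota_e$, where $\iota_e$ is contraction with $\langle\delta_e,\cdot\rangle$. In particular the image of $N_e$ is killed both by $\delta_e\wedge$ and by $\iota_e$.

\subsection{Bases and circuits}
Call a set $T$ of indices a \emph{basis} if $(\delta_e)_{e\in T}$ is a basis of $X$. Let $(\delta_e^*)_{e\in T}$ be the dual basis of $Y$, and put $\theta_e=\delta_e\wedge\delta_e^*$.

\begin{lem}\label{lem:basis}
For each basis $T$ there is a unique $l_T\in V_0$ with $N_el_T=\bar\alpha_e$ for all $e\in T$.
\end{lem}
\begin{proof}
Let $N_e^+$ be the derivation that sends $\delta_e$ to $\delta_e^*$ and kills the other basis vectors and $H_P$. It commutes with $N_f$ for $f\in T\setminus e$, and $N_eN_e^+$ is the identity on the image of $N_e$. Subtracting the coboundary of $N_e^+\bar\alpha_e$ makes the $e$-th component of the cocycle zero. A component $f\in T$ that was already zero remains so, because $N_fN_e^+\bar\alpha_e=N_e^+N_e\bar\alpha_f$. Existence follows by treating the elements of $T$ in turn. Uniqueness holds because $\sum_{e\in T}N_e$ is injective on $V_0$.
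\end{proof}

A set $J$ of $b+1$ indices that contains a basis contains exactly one circuit $B$. The bases in $J$ are the sets $J\setminus e$ with $e\in B$.

\begin{lem}\label{lem:circuit}
For such a set $J$ there is $\gamma_J\in\ext^{2d}H$ of degree zero, killed by $N_e$ for all $e\in J$, such that
\[ \bar\alpha_e-N_el_{J\setminus e}=a_e^{-1}\,\delta_e\wedge\gamma_J\qquad\text{for all }e\in B\,. \]
If $J=B$, then $\gamma_J$ can be taken to be a polynomial in $\theta_0$ with coefficients in $\ext H_P$.
\end{lem}
\begin{proof}
Fix $o\in B$. Put $T=J\setminus o$ and $\beta=\bar\alpha_o-N_ol_T$, and set $a_e=0$ for $e\notin B$. The cocycle condition gives $N_e\beta=0$ for $e\in T$. On the exterior algebra of $\rr\delta_e\oplus\rr\delta_e^*$ the kernel of $N_e$ is spanned by $1,\theta_e,\delta_e$. As $\beta$ has degree $-1$, it follows that
\[ \beta=\sum_{e\in T}\delta_e\wedge p_e\,, \]
where $p_e$ is a multi-affine polynomial in the $\theta_f$, $f\in T\setminus e$, with coefficients in the even part of $\ext H_P$.

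Now use $\delta_o\wedge\beta=0$ and $\iota_o\beta=0$, together with $a_o\delta_o=-\sum_{f\in T}a_f\delta_f$ and $\iota_f\theta_f=-\delta_f$. Comparing coefficients of $\delta_e\wedge\delta_f$ gives
\[ a_f\,p_e|_{\theta_f=0}=a_e\,p_f|_{\theta_e=0}\,,\qquad a_f\frac{\partial p_e}{\partial\theta_f}=a_e\frac{\partial p_f}{\partial\theta_e}\,. \]
In other words, the transposition $(e\,f)$ of the variables takes $a_fp_e$ to $a_ep_f$. Choosing $f\in B\setminus o$ shows that $p_e=0$ for $e\notin B$. For distinct $e,f,f'\in B\setminus o$, the identity $(e\,f)(f\,f')(f'\,e)=(f\,f')$ shows that $p_e$ is symmetric in $\theta_f$ and $\theta_{f'}$.

A symmetric polynomial in commuting elements of square zero is a polynomial in their sum. Put $\theta_B=\sum_{f\in B\setminus o}\theta_f$. Then $p_e=a_e\,\mathsf p(\theta_B-\theta_e)$ for a single polynomial $\mathsf p$, whose coefficients involve only $H_P$ and the $\theta_f$ with $f\notin B$. Since $\delta_e\wedge\theta_e=0$ we get $\beta=-a_o\delta_o\wedge\mathsf p(\theta_B)$.

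Take $\gamma_J=-a_o^2\,\mathsf p(\theta_B)$. The operators $N_e$, $e\in J$, kill $H_P$, $\theta_0$ and the $\theta_f$ with $f\notin B$. Hence they kill $\theta_B$ and $\gamma_J$. This proves the formula for $e=o$. For $e\in B\setminus o$, the element $l_T-a_e^{-1}\delta_e^*\wedge\gamma_J$ satisfies the equations that define $l_{J\setminus e}$, and the formula for $e$ follows. If $J=B$, then $\theta_B=\theta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Write $m^T=\prod_{e\in T}m_e$ and $w_T=\det(\delta_e:e\in T)^2$. The Cauchy--Binet formula gives $\psi=\sum_Tw_Tm^T$. Consider the average
\[ l=\frac1\psi\sum_Tw_Tm^T\,l_T\,. \]
By Lemma~\ref{lem:circuit} and the relation $w_{J\setminus e}=a_e^2w_J$ we have
\begin{equation}\label{eq:kirchhoff}
m_e(\bar\alpha_e-N_el)=\frac1\psi\sum_Jw_Jm^J\,a_e\,\delta_e\wedge\gamma_J\,.
\end{equation}
Here $a_e$ refers to the circuit of $J$, and is zero if $e$ is not in it. The sum of \eqref{eq:kirchhoff} over $e$ vanishes, so $N(m)l=\bar\alpha(m)$. Formula \eqref{eq:BPgr} now becomes
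\[ j(p;m)=\sum_em_e\,Q(\bar\alpha_e-N_el,h_e)=\frac1\psi\sum_Jc_J\,w_Jm^J\,, \]
where $c_J=\sum_{e\in B}a_eQ(\delta_e\wedge\gamma_J,h_e)$.

Fix $o\in B$. The number $c_J$ is unchanged if we subtract $l_{J\setminus o}$ from every $h_e$. The terms with $e\ne o$ then vanish, since $\delta_e\wedge\gamma_J$ lies in the image of $N_e$ and $h_e-l_{J\setminus o}$ lies in its kernel. By Lemma~\ref{lem:circuit} we are left with
\begin{equation}\label{eq:cJ}
c_J=q_o(\delta_o\wedge\gamma_J)\qquad\text{for every }o\in B\,.
\end{equation}

Next we compute the jump along $D_B$. Put
\begin{equation}\label{eq:xi}
\rho=\Big(\sum_{e\in B}\frac{a_e^2}{m_e}\Big)^{-1}\,,\qquad \xi_e=\frac{\rho\,a_e}{m_e}\,\delta_e\,.
\end{equation}
A tuple $(\kappa_e\delta_e)_{e\in B}$ has the form $(N_ey)_{e\in B}$ with $y\in Y$ exactly when $\sum a_e\kappa_e=0$. Hence $(\bar\alpha_e)_{e\in B}$ differs from $(\xi_e\wedge\gamma_J)_{e\in B}$ by a coboundary. We have $\sum_{e\in B}m_e\xi_e=0$, so \eqref{eq:BP} and \eqref{eq:cJ} show that the jump along $D_B$ is $c_J\rho$. Therefore $c_J$ depends only on $B$, and it is non-negative by Proposition~\ref{prop:BP}(iii). This proves the formula.

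For the last assertion we may take $p\in D_B$, so that $J=B$ and $b=|B|-1$. If $\nu$ is primitive, then so are the $l_T$, and so is $\delta_o\wedge\gamma_B$. Consider the Lefschetz action of $\mathfrak{sl}_2$ on $\ext H$, whose raising operator is multiplication by $\theta$. The element $\delta_o\wedge\gamma_B$ lies in
\[ (\delta_o\wedge\rr[\theta_0])\otimes\ext H_P\,. \]
The first factor is irreducible of highest weight $b-1$, and the highest weights in the second are at most $g-b$. By the Clebsch--Gordan rule all highest weights in the product are at least $2b-1-g$. A non-zero primitive element of $\ext^{2d+1}H$ generates a representation of highest weight $g-2d-1$. So $c_B\ne0$ forces $b\le g-d$. \qed

\subsection{Computing the constants}\label{sec:constants}
In the applications we work at a point of $D_B$, and the relation is $\sum_e\delta_e=0$. We record three facts for this situation.

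First, $\sum_em_e\delta_e\delta_e^t=N(m)$ gives
\begin{equation}\label{eq:theta0}
\sum_em_e\,\delta_e\wedge N(m)^{-1}\delta_e=\theta_0\,.
\end{equation}
Second, for every $e$ the point $y=N(m)^{-1}(m_e\delta_e)$ satisfies
\begin{equation}\label{eq:point}
N(m)\frac{\partial y}{\partial m_i}=\xi_i\,.
\end{equation}
Indeed, differentiating $N(m)y=m_e\delta_e$ shows that the left hand side is $\kappa_i\delta_i$ with $\sum\kappa_i=1$. By homogeneity $\sum m_i\kappa_i\delta_i=0$, so $m_i\kappa_i$ is independent of $i$.

For the third fact, let $H'=H_0'\oplus H_P$, where $H'_0$ is a symplectic space of dimension $2b-2$ with class $\theta_0'$.

\begin{lem}\label{lem:constant}
Suppose that the flux of a homologically trivial cycle is $\xi_i\wedge\gamma(\theta_0)$, where $\gamma$ is a polynomial with coefficients in $\ext H_P$. Let $\gamma^\pr$ be the primitive part of $\gamma(\theta_0')\in\ext^{2d}H'$. Then the primitive part of the normal function has $c_B=\langle\gamma^\pr,\gamma^\pr\rangle$ for the determinant form.
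\end{lem}
\begin{proof}
Choose $y\in Y$ with $\langle\delta_i,y\rangle=1$, and identify $H'$ with the orthogonal complement of $\delta_i$ and $y$. Then $\delta_i\wedge\gamma(\theta_0)=\delta_i\wedge\gamma(\theta_0')$. Multiplication by $\delta_i$ intertwines the Lefschetz actions on $\ext H'$ and $\ext H$. So the primitive part of this element is $\delta_i\wedge\gamma^\pr=N_i(y\wedge\gamma^\pr)$, on which $q_i$ takes the value $\langle\gamma^\pr,\gamma^\pr\rangle$. By Theorem~\ref{thm:sing}(b) and \eqref{eq:BPgr} the jump is this value times $\sum_im_i(\rho/m_i)^2=\rho$.
\end{proof}

\section{The Ceresa cycle}\label{sec:ceresa}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We work on a versal deformation of the stable curve. The bases are the complements of the spanning trees of $G$, and they all have the same weight $w_T$. The circuits are the minimal edge cuts with $k\ge2$ edges, and their relations have coefficients $\pm1$. The sets $J$ that contribute to $\rho_B$ are the complements of the two-component spanning forests whose cut is $B$. By Theorem~\ref{thm:B}, it remains to compute $c_B$ for two smooth curves $C_1,C_2$ of genera $g_1,g_2$ meeting in $k$ points.

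Take the universal curve as a model, and embed it using a section through a smooth point on $C_1$. We have $P=\Jac C_1\times\Jac C_2$, and the classes of $C_1,C_2$ in $P$ are the classes $\theta_1,\theta_2$ of the two polarizations. Orient the vanishing loops as the boundary of one side, so that $\sum\delta_e=0$.

The cell of $C_1$ is the point $0$. By Example~\ref{ex:edge} the node $e$ gives the segment from $0$ to $N(m)^{-1}(m_e\delta_e)$, with class $m_e\delta_e\wedge N(m)^{-1}\delta_e$. Its endpoint is the cell of $C_2$. By \eqref{eq:theta0} and \eqref{eq:point} the flux of $C$ is $\xi_i\wedge(\frac12\theta_0+\theta_2)$. Hence the flux of $C-C^-$ is
\[ \xi_i\wedge(\theta+\theta_2-\theta_1)\,. \]
Identify $\ext^3H/H$ with the primitive part of $\ext^3H$. The polarization of \cite{hr} is then $g-1$ times the determinant form. As $g-1=g_1+g_2+k-2$, Lemma~\ref{lem:constant} gives
\[ c_B=(g-1)\Big(g_1+g_2-\frac{(g_2-g_1)^2}{g-1}\Big)=4g_1g_2+(k-2)(g_1+g_2)\,. \]

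We compare with the slope. Our expression is unchanged when a bridge is contracted, and so is the slope, which is additive over blocks and vanishes on bridges \cite[\S2]{djs}. So assume that $G$ has no bridges. Cinkir's formula \cite{ci}, as stated in \cite[Example~2.7]{djs}, reads $s=\sum_vK(v)\boldsymbol\sigma(v)$, where $K$ is the canonical divisor and
\[ \boldsymbol\sigma(v)=\sum_{v'}r(v,v')\,\mathbf q(v')+\sum_ej_v^{G\setminus e}(e^+,e^-)\Big(1-\frac{r(e^+,e^-)}{m_e}\Big)\,. \]
Here $r$ is the effective resistance and $j_v$ is the voltage function grounded at $v$.

Give a two-component spanning forest the weight $\prod_{e\notin\mathsf F}m_e\big/\sum_{\mathsf T}\prod_{e\notin\mathsf T}m_e$. By Kirchhoff's formulas, $r(v,v')$ is the total weight of the forests that separate $v$ from $v'$. Likewise the term of $e$ is the total weight of the forests that omit $e$ and separate $v$ from both its ends. So a forest occurs in $\boldsymbol\sigma(v)$ with coefficient equal to the genus of the side that does not contain $v$. Its coefficient in $s$ is therefore
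\[ (2g_1-2+k)g_2+(2g_2-2+k)g_1=c_B\,. \qedhere \]
\end{proof}

\section{The Fano cycle}\label{sec:fano}

Now $g=5$ and $d=2$. By \cite{cg} the intermediate Jacobian is principally polarized, and $[F]=\theta^2/2$ in $\ext^4H$. By the Picard--Lefschetz formula the degeneration is nodal, with $\delta_e$ the vanishing cycle of the node $p_e$. The $\delta_e$ are indivisible in $H_\zz$, because the vanishing cycles of a Lefschetz pencil are conjugate up to sign and generate $H_\zz$.

\subsection{Circuits of nodes}
By Theorem~\ref{thm:B} only circuits with at most four elements contribute.

\begin{lem}\label{lem:planes}
The circuits with at most four elements are the sets of nodes lying on a plane contained in $\cub$. Each of them has four elements.
\end{lem}
\begin{proof}
Let $\mathsf f$ be the cubic form and $\ell$ a linear form. The period of the residue of $\ell\,\Omega_{\pp^4}/\mathsf f^2$ over $\delta_e$ tends to a fixed non-zero multiple of $\ell(p_e)$. So, for suitable representatives of the nodes in $\cc^5$, each linear relation among the $\delta_e$ holds among the $p_e$. The two spaces of relations have the same dimension by the defect formula \cite{di}. Hence the circuits are the minimal dependent sets of nodes.

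Three nodes are never collinear, since the partial derivatives would vanish on their line. A ternary cubic form singular at four points in general position is zero, so four coplanar nodes span a plane in $\cub$. Conversely, if $\mathsf f=x_0\mathsf q_0+x_1\mathsf q_1$, the singular points on the plane $x_0=x_1=0$ are the intersection points of the conics $\mathsf q_0,\mathsf q_1$. As these points are nodes, the conics meet transversally, in four points.
\end{proof}

It remains to compute $c_B$ for a cubic $\cub$ with exactly four nodes, lying on a plane $\Pi\subset\cub$. Take a four-dimensional transversal slice as the base. Let $\overline W$ be the relative scheme of lines, with central fiber $F_0$.

\subsection{The degenerate Fano surface}
The geometry of $F_0$ is known; see \cite{br}, and \cite{cg,gk} for the case of one node. We derive what we need.

\begin{lem}\label{lem:semistable}
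The space $\overline W$ is smooth along $F_0$. Near a line $\ell\in F_0$ it has a coordinate system containing the $t_e$ with $p_e\notin\ell$, and containing functions $z_e,z_e'$ with $t_e=z_ez_e'$ for $p_e\in\ell$. The lines through $p_e$ are given in $F_0$ by $z_e=z_e'=0$.
\end{lem}
\begin{proof}
At a line in the smooth locus of $\cub$ the family is smooth \cite{cg}. Otherwise let $\ell$ be spanned by coordinate points $\mathbf e_0,\mathbf e_1$, where $\mathbf e_0=p_e$ is a node and where $\mathbf e_1$ is the second node on $\ell$ if there is one. By the implicit function theorem we can make a linear change of coordinates, holomorphic in $t$, such that
\[ \mathsf f_t=t_ex_0^3+x_0\,\mathsf q_t(x_1,\dots,x_4)+\mathsf c_t(x_1,\dots,x_4)\,, \]
after multiplying $t_e$ by a unit. Here $\mathsf q_t$ is non-degenerate. If $\mathbf e_1$ is a node we can arrange the same there.

Nearby lines are spanned by $\mathbf e_0+\mathbf a$ and $\mathbf e_1+\mathbf b$ with $\mathbf a,\mathbf b\in\cc^3$. The equations of $\overline W$ are the four coefficients of the restriction of $\mathsf f_t$ to the line. The first is $t_e+\mathsf q_t(\mathbf a)+\mathsf c_t(\mathbf a)$. At $t=0$ the other three have linear parts
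\[ d\mathsf q(\mathbf a)\,,\qquad d\mathsf q(\mathbf b)+d\mathsf c(\mathbf a)\,,\qquad d\mathsf c(\mathbf b)\,, \]
with differentials taken at $\mathbf e_1$. If $\ell$ contains one node, then $d\mathsf q$ and $d\mathsf c$ are independent, since a relation would give a second singular point on $\ell$. If it contains two, then $d\mathsf c=0$, and the last equation has the same shape as the first. In both cases $\overline W$ is smooth.

The second equation vanishes identically for $\mathbf a=0$. So $\mathbf a=0$ defines a submanifold of codimension two in $\overline W$, along which $t_e$ vanishes to second order. The transversal Hessian is, up to a scalar, the restriction of $\mathsf q$ to the plane $d\mathsf q(\mathbf a)=0$, which is non-degenerate. The Morse lemma with parameters gives $t_e=z_ez_e'$. For a second node the same argument applies to the independent variables $\mathbf b$.
\end{proof}

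The lines through $p_e$ form the curve $\mathsf q=\mathsf c=0$ of bidegree $(3,3)$ on a smooth quadric. By Lemma~\ref{lem:semistable} its only singularities are three ordinary double points, at the lines $\ell_{ef}$ joining $p_e$ to the other nodes. The pencil $\Gamma_e'$ of lines in $\Pi$ through $p_e$ is a component of bidegree $(1,0)$ that contains all three. So the residual curve $\Gamma_e$ of bidegree $(2,3)$ is smooth, hence irreducible. The double curves of $F_0$ are the $\Gamma_e$ and the $\Gamma_e'$.

\begin{lem}\label{lem:components}
The surface $F_0$ has three components: the dual plane $\Pi^*$, a surface $R$ covered by rational curves, and a surface $\Sigma$. The curve $\Gamma_e'$ lies on $\Pi^*$ and $\Sigma$, and $\Gamma_e$ lies on $R$ and $\Sigma$. The four sheets at $\ell_{ef}$ belong, in cyclic order, to $\Pi^*,\Sigma,R,\Sigma$.
\end{lem}
\begin{proof}
Exactly two sheets pass through a general point of a double curve. As $\Pi^*$ is smooth, there is a second component $\Sigma_e$ through $\Gamma_e'$.

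The hyperplanes through $\Pi$ cut out a pencil of residual quadric surfaces. A general line in $\Gamma_e$ lies on exactly one of them. The relative scheme of lines of this pencil has dimension at least two everywhere and is covered by rational curves. So $\Gamma_e$ lies on a component $R_e$ of $F_0$ that consists of such lines and is covered by rational curves. Only six lines of $\Pi$ lie on residual quadrics, so $R_e$ is different from $\Pi^*$ and from all $\Sigma_f$.

By Lemma~\ref{lem:semistable} the sheets at $\ell_{ef}$ contain, in cyclic order, the pairs
\[ (\Gamma_e',\Gamma_f')\,,\quad(\Gamma_e',\Gamma_f)\,,\quad(\Gamma_e,\Gamma_f)\,,\quad(\Gamma_e,\Gamma_f')\,. \]
They therefore belong to $\Pi^*$, $\Sigma_e$, $R_e=R_f$ and $\Sigma_f$. Thus $\Sigma_e$ is the second component through $\Gamma_f$ for every $f\ne e$, and all $\Sigma_e$ coincide. There are no further components because $F_0$ is connected.
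\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
By Lemmas~\ref{lem:semistable} and~\ref{lem:components} the family $\overline W$ is a model as in \S\ref{sec:trop}. After an \'etale base change, choose the base line to be a section through a general point of $\Sigma$. The cell of $\Sigma$ is then the point $0$.

The components $\Pi^*$ and $R$ and the curves $\Gamma_e'$ are covered by rational curves, so their classes in $H_*(P)$ vanish. The cell of $\Sigma$ does not move. The cell of $\ell_{ef}$ is a rectangle with two opposite corners mapping to $Y_\zz$, so the image of its barycenter does not move either. Thus only the four curves $\Gamma_e$ contribute to the flux.

By Lemma~\ref{lem:lift} and Example~\ref{ex:edge}, the cell of $\Gamma_e$ is the segment from $0$ to $N(m)^{-1}(k_em_e\delta_e)$ for some integer $k_e$. Apply Theorem~\ref{thm:sing}(a) to $[F]=\theta^2/2$, and take the terms with one factor from $Y$. This gives
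\[ \sum_e m_e\,\delta_e\wedge N(m)^{-1}\delta_e\wedge k_e^2[\Gamma_e]=\theta_0\wedge\theta_P\,. \]
The four tensors $\delta_e\otimes\delta_e$ are linearly independent, so \eqref{eq:theta0} yields $k_e^2[\Gamma_e]=\theta_P$. The abelian surface $P$ is principally polarized, so $\theta_P$ is indivisible. After changing the signs of the $\delta_e$ we have $k_e=1$ and $[\Gamma_e]=\theta_P$.

All four segments end at the cell of $R$. For $e\ne f$ there is thus a fixed $y\in Y_\zz$ with $m_e\delta_e-m_f\delta_f=N(m)y$ for all $m$. It pairs to $1$ with $\delta_e$, to $-1$ with $\delta_f$, and to $0$ with the other two vanishing cycles. Hence $a_e=a_f$, and the relation is $\sum\delta_e=0$. By \eqref{eq:theta0} and \eqref{eq:point} the flux of $F$ is $\frac12\xi_i\wedge\theta_0\wedge\theta_P$, and that of $F-F^-$ is
\[ \xi_i\wedge\theta_0\wedge\theta_P\,. \]

We apply Lemma~\ref{lem:constant}. Both $H_0'$ and $H_P$ have dimension four. The element
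\[ \gamma^\pr=\theta_0'\theta_P-\tfrac13(\theta_0'+\theta_P)^2=\tfrac13\big(\theta_0'\theta_P-\theta_0'^{\,2}-\theta_P^2\big) \]
is killed by multiplication with $\theta_0'+\theta_P$. As it has middle degree, it is the primitive part of $\theta_0'\theta_P$. The three terms in the bracket are orthogonal, and each has square norm $4$. Therefore $c_B=12/9=4/3$.

The formula now follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:planes}. The vanishing criterion follows because each $\rho_B$ is positive on $\rr^r_{>0}$. \qed

\end{document}
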